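\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ocup}{{\textstyle\bigcup^{\circ}}}

\title{New open sets are visible in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boxall and Hieronymi characterised the expansions of a topological structure in which no new open set is definable. Their condition has to be checked in every number of variables. We show that a saturated expansion of a definably complete d-minimal ordered group, or of an algebraically closed, real closed or $p$-adically closed valued field, defines no new open set as soon as it defines no new open subset of the plane. The number two is optimal, and for arbitrary topological structures no finite number will do. The main step is a criterion, concerning only subsets of the line, for the open core to define only constructible sets.
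\end{abstract}

\section{Introduction}

Let $M$ be a one-sorted structure carrying a topology with a definable basis $(B_w)$, and let $M^*$ be an expansion of $M$ with the same universe. Fix a large cardinal number $\kappa$, call a set small if it has fewer than $\kappa$ elements, and take $M^*$ to be $\kappa$-saturated and strongly $\kappa$-homogeneous. Definability is with parameters. A set is \emph{new} if it is definable in $M^*$ but not in $M$. We ask how many variables are needed to find a new open set when there is one.

Boxall and Hieronymi \cite{BH} gave a test for the absence of new open sets. For small $C$, let $A_n(C)$ consist of those $a\in M^n$ for which the realisations of $\tp_M(a/C)$ form a dense subset of an open set. Let $A'_n(C)$ consist of those $a\in A_n(C)$ for which the realisations of $\tp_{M^*}(a/C)$ are dense among the realisations of $\tp_M(a/C)$. Write $B_w$ also for a product of basic open sets with parameter tuple $w$, and call such a product a \emph{box} when it is non-empty. Their assumption (I) says that $\{w:a\in B_w\subseteq U\}$ has non-empty interior whenever $U$ is open and $a\in U$. Under this assumption, \cite[Theorem 2.2]{BH} states that three conditions are equivalent: $A'_n(C)$ is dense in $M^n$ for all $n$; $A'_n(C)=A_n(C)$ for all $n$; every open set definable over $C$ in $M^*$ is definable over $C$ in $M$. The test remains in regular use (see for instance \cite{BCH,Zh}). Each of its conditions involves all $n$.

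We replace ``all $n$'' by a fixed bound. This cannot be done in the full generality of \cite{BH}, so until Section 4 we work in one of two cases. In the \emph{ordered case} $M$ expands a dense linear order without endpoints, and the basic open sets are the intervals $(w_1,w_2)$. In the \emph{valued case} $M$ expands a field with a non-trivial valuation $|\cdot|$, written multiplicatively, and the basic open sets are the balls
\[B(c,r)=\{x:|x-c|<|r|\}.\]
We use the same notation for balls in ordered groups, which are always abelian and densely ordered. In both cases (I) holds, and the topology is Hausdorff, regular and without isolated points.

For a definable family $(F_c)_{c\in M^m}$, let $\ocup_c F_c$ be the set of all $x$ such that $\{c:x\in F_c\}$ has non-empty interior. In the valued case a \emph{tree} is a non-empty definable family of balls in which every member contains members of arbitrarily small radius. A \emph{limit} of a tree is a point all of whose neighbourhoods contain a member. Each of the following assumptions may be made about $M$ or about $M^*$.\\

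\noindent (Disc): every nowhere dense definable subset of $M$ is a finite union of discrete sets.\\

\noindent (Baire): if $(F_c)_{c\in M}$ is a definable family of nowhere dense subsets of $M$, then $\ocup_cF_c$ is nowhere dense.\\

\noindent (Comp): in the ordered case, every non-empty bounded definable subset of $M$ has a supremum (definable completeness); in the valued case, every tree has a limit.\\

\noindent (Choice): every definable $Y\subseteq M^2$ has a definable subset with finite fibres over the first coordinate and with the same projection to that coordinate.\\

We call $M$ \emph{d-minimal} if every definable subset of $M$ with empty interior is a finite union of discrete sets (compare \cite{Mi05,Fo11}). Our main result is Theorem \ref{main}. It says that, if $M$ is a d-minimal expansion of an ordered group or a valued field satisfying the last three assumptions, then $M^*$ has no new open sets provided it has no new open subsets of $M^2$. Moreover the density condition of \cite{BH} need only be checked for $n=3$, with $C$ allowed to vary. Nothing is assumed about $M^*$ beyond saturation and homogeneity. In Section 3 we verify the hypotheses for every definably complete d-minimal ordered group and for the standard valued fields. In Section 4 we show that $M^2$ cannot be replaced by $M$, that $C$ must vary, and that no bound exists in the setting of \cite{BH}.

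The proof passes through the open core of Miller and Speissegger \cite{MS}, the structure generated by the definable open sets. Theorem \ref{core} shows that (Disc), (Baire) and (Comp) force every set definable in the open core to be a Boolean combination of definable open sets. The plan of deducing this from a Baire property comes from \cite{MS} and from Dolich, Miller and Steinhorn \cite{DMS}, who proved that definably complete ordered groups with uniform finiteness have o-minimal open core. Fornasiero \cite{Fo13} and Fujita \cite{Fu} obtained locally o-minimal versions, and d-minimal open cores of ordered fields are discussed in \cite{Fo10}. Recently And\'ujar Guerrero \cite{AG} reached the conclusion of Theorem \ref{core} for definably $\sigma$-compact uniform structures which are NTP$_2$, or which have a hereditary Baire property in all dimensions. Theorem \ref{core} needs neither NTP$_2$ nor any form of compactness, and its hypotheses concern only families of subsets of $M$. It yields one-variable criteria for d-minimal groups, for o-minimal structures without a group, and for $p$-adically closed fields (Corollary \ref{one}). When $M$ is an o-minimal group, the reduction to the plane can also be assembled from \cite{DMS} and the induction which ends our proof.

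\section{General results}

Up to and including Theorem \ref{core}, ``definable'' and the assumptions refer to a fixed one of $M$ and $M^*$, and $C$ is small. For $X\subseteq M^d\times M^e$ we write $X_a$ for the fibre over $a\in M^d$, and put $X[W]=\{a:X_a\cap W\neq\emptyset\}$. A set is \emph{constructible} if it is a Boolean combination of definable open sets, or equivalently a finite union of definable locally closed sets. A definable set is \emph{almost open} if its boundary is nowhere dense. The almost open sets form a Boolean algebra containing the definable sets which are open or nowhere dense.

A set $X$ is a finite union of discrete sets if and only if its Cantor--Bendixson derivative $X^{(k)}$ is empty for some $k<\omega$. Such a set is nowhere dense. By saturation, one $k$ serves for all members of a definable family of such sets.

Call $x\in M^d$ \emph{generic over $C$} if it lies in no nowhere dense set definable over $C$. If such an $x$ lies in the closure of an almost open set definable over $C$, then it lies in the interior of that set. By saturation, a set definable over $C$ which contains no such $x$ is nowhere dense.

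Let (Baire$_d$) be the statement that $\ocup_cF_c$ is nowhere dense for every $m$ and every definable family $(F_c)_{c\in M^m}$ of nowhere dense subsets of $M^d$. It is trivial for $d=0$. Since $\ocup_{(c,c')}F_{c,c'}\subseteq\ocup_c\ocup_{c'}F_{c,c'}$, induction on $m$ shows that (Baire) implies (Baire$_1$). We say that the union of a definable family $(X_c)$ is \emph{robust} if it equals $\ocup_cX_c$.

\begin{lem}\label{gen}
Suppose \textup{(Baire$_d$)} holds.

(1) If $x\in M^d$ is generic over $C$ and $O\subseteq M^m$ has non-empty interior, then $x$ is generic over $Cc$ for some $c\in O$.

(2) A robust union of almost open subsets of $M^d$ is almost open.
\end{lem}

\begin{proof}
For (1) we may take $O$ to be a box. If the claim fails then, by saturation, there is a single family $(F_c)_{c\in M^m}$ of nowhere dense sets, definable over $C$, with $x\in F_c$ for all $c\in O$. So $x$ lies in $\ocup_cF_c$, which is nowhere dense and definable over $C$. This is a contradiction.

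For (2), a robust union of the sets $X_c$ is the union of the open set $\bigcup_c\inte X_c$ and a subset of the nowhere dense set $\ocup_c\bd X_c$.
\end{proof}

By (1) and assumption (I), any neighbourhood of any point contains a box around that point over whose parameters $x$ remains generic. We refer to this as choosing the box \emph{generically}, and we then add its parameters to $C$. This use of (I) follows \cite{BH}.

The valued case of the next lemma adapts the classical proof of the open mapping theorem.

\begin{lem}\label{proj}
Suppose \textup{(Baire$_d$)} and \textup{(Comp)} hold. If $X\subseteq M^d\times M$ is constructible, then its projection $X[M]$ is almost open.
\end{lem}

\begin{proof}
We may assume $X=F\cap U$, with $F$ closed, $U$ open and both definable. By regularity and (I), $X[M]$ is the robust union of the projections of the closed sets $F\cap\cl B_w$ for which $\cl B_w\subseteq U$. By Lemma \ref{gen}(2) we may therefore assume $X$ is closed.

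Consider the ordered case. Let $J=[c_1,c_2]$ and $x\notin X[J]$. Let $S$ be the set of $s\in J$ such that $V\times[c_1,s]$ misses $X$ for some box $V\ni x$. Then $c_1\in S$. Taking a box around $(x,\sup S)$ which misses $X$, we see that $\sup S=c_2\in S$. Hence $X[J]$ is closed. As $X[M]$ is the robust union of the sets $X[J]$, it is almost open.

Consider the valued case. Let $X$ be definable over $C$, and let $x\in\cl X[M]$ be generic over $C$. It suffices to show that $x\in X[M]$, since then $\cl X[M]\setminus X[M]$ is nowhere dense. Let $\mathcal T$ be the family of balls $W$ with $x\in\cl X[W]$. Suppose $W\in\mathcal T$ or $W=M$, and let $r\neq0$ be small enough that $B(c,r)\subseteq W$ for all $c\in W$. Put
\[Q=\bigcup_{c\in W}\cl X[B(c,r)].\]
This union is robust, so $Q$ is almost open. Also $X[W]\subseteq Q$, so $x\in\cl Q$. The parameters of $W$, and $r$, can be moved within an open set without changing $Q$. By Lemma \ref{gen}(1), $Q$ is thus definable over a set over which $x$ is generic. Therefore $x\in Q$, which means that $W$ contains a member of $\mathcal T$ of radius $|r|$. So $\mathcal T$ is a tree. If $y$ is a limit of $\mathcal T$, then every neighbourhood of $(x,y)$ meets $X$. Hence $(x,y)\in X$.
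\end{proof}

Say that $Z\subseteq M^d\times M^e$ is \emph{a graph at} $(x,y)\in Z$ if, for some box $V\times W$ containing $(x,y)$, the set $Z\cap(V\times W)$ is the graph of a continuous function $V\to W$. The points at which a definable set $Z$ is a graph form a relatively open subset of $Z$, definable over the same parameters.

\begin{lem}\label{graph}
Suppose \textup{(Disc)}, \textup{(Baire$_d$)} and \textup{(Comp)} hold. Let $x\in M^d$ be generic over $C$, and let $y\in M$ be such that $(x,y)$ is not generic over $C$. Then some set definable over $C$ is a graph at $(x,y)$.
\end{lem}

\begin{proof}
We first claim that if $G\subseteq M^d\times M$ is closed and definable over $C$, and $z$ is isolated in $G_x$, then $G$ is a graph at $(x,z)$. Choose a box $W$ generically with $G_x\cap W=\{z\}$. By Lemma \ref{proj}, $G[W']$ is almost open for every box $W'$. The set $E$ of all $x'$ with $|G_{x'}\cap W|\geq2$ is the robust union of the sets $G[W_1]\cap G[W_2]$, taken over disjoint boxes $W_1,W_2\subseteq W$. So $E$ is almost open too. Hence $x$ lies in $V_0=\inte(G[W]\setminus E)$, and $G\cap(V_0\times W)$ is the graph of a function $g:V_0\to W$.

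For each box $W'\subseteq W$, the set $g^{-1}(W')=V_0\cap G[W']$ is almost open. If $g$ is discontinuous at $x'$, then $x'\in\bd g^{-1}(W')$ for all sufficiently small boxes $W'\ni g(x')$. By (I) and (Baire$_d$), the set of discontinuities is nowhere dense. So $x$ is not in its closure, and the claim follows.

Now let $F\ni(x,y)$ be closed, nowhere dense and definable over $C$. Suppose $F_x$ contains a box $W$, which we may choose generically. The closed set $\{x':W\subseteq F_{x'}\}$ then has $x$ in its interior, so $F$ has interior. This is a contradiction. Thus $F_x$ is nowhere dense. Let $F^0=F$, and obtain $F^{j+1}$ from $F^j$ by deleting the points at which $F^j$ is a graph. Each $F^j$ is closed and definable over $C$, and by the claim $(F^j)_x=(F_x)^{(j)}$. By (Disc), $y$ is isolated in some $(F^j)_x$. This $F^j$ is as required.
\end{proof}

\begin{lem}\label{cons}
Suppose \textup{(Disc)} and \textup{(Comp)} hold, together with \textup{(Baire$_e$)} for all $e\leq d$. Let $Y\subseteq M^d$ be definable. Suppose $\gamma^{-1}(Y)$ is almost open for every $e\leq d$, every box $V\subseteq M^e$ and every definable continuous $\gamma:V\to M^d$. Then $Y$ is constructible.
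\end{lem}

\begin{proof}
Let $Y$ be definable over $C$ and let $q\in Y$. After permuting coordinates, write $q=(x,y)$, where $x\in M^e$ is a maximal subtuple of $q$ generic over $C$. Apply Lemma \ref{graph} to each coordinate of $y$ and take the fibre product over $M^e$. This gives a set $Z$, definable over $C$, which is a graph at $(x,y)$. Choosing first $W$ and then $V$ generically, we obtain a box $V\times W\ni q$ in which $Z$ is the graph of a continuous $g:V\to W$, with $g$ definable over a set over which $x$ is generic. The set $\{x'\in V:(x',g(x'))\in Y\}$ is almost open and contains $x$, so it is a neighbourhood of $x$.

Let $Y_q$ be the set of points of $Z$ lying in some box $U$ such that $Z\cap U$ is closed in $U$ and contained in $Y$. We have shown that $q\in Y_q$. The set $Y_q$ is locally closed, contained in $Y$ and definable over $C$. By saturation, finitely many of the sets $Y_q$ cover $Y$.
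\end{proof}

\begin{lem}\label{KU}
Suppose \textup{(Baire$_1$)} holds. Let $P\subseteq M\times M^d$ be definable over $C$ and dense in a box $V\times V'$. Suppose $P[W]$ is almost open for every box $W\subseteq M^d$. Then $P_a$ is dense in $V'$ for every $a\in V$ generic over $C$.
\end{lem}

\begin{proof}
Inside any non-empty open subset of $V'$, choose a box $W$ generically. Then $a\in\cl P[W]$, and so $a\in P[W]$.
\end{proof}

\begin{thm}\label{core}
Suppose \textup{(Disc)}, \textup{(Baire)} and \textup{(Comp)} hold. Then coordinate projections of constructible sets are constructible, so the constructible sets are exactly the sets definable in the open core. If in addition the structure is d-minimal, then every definable set is constructible.
\end{thm}

\begin{proof}
Let $d\geq1$ and suppose (Baire$_e$) holds for all $e\leq d$. We show that projections of constructible subsets of $M^{d+1}$ are constructible and that (Baire$_{d+1}$) holds. The first assertion of the theorem then follows by induction on $d$.

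Let $X\subseteq M^d\times M$ be constructible, and let $\gamma:V\to M^d$ be as in Lemma \ref{cons}. Then $\gamma^{-1}(X[M])$ is the projection of the constructible set $\{(x,z):x\in V,\ (\gamma(x),z)\in X\}$, so it is almost open by Lemma \ref{proj}. By Lemma \ref{cons}, $X[M]$ is constructible. The same holds with any $e\leq d$ in place of $d$, so we may project repeatedly.

Now let $(F_c)$ be a family of nowhere dense subsets of $M\times M^d$, definable over $C$. We may assume each $F_c$ is closed. Suppose $P=\ocup_cF_c$ is dense in a box $V\times V'$. For each box $B_w$ in the space of indices, put $G_w=\bigcap_{c\in B_w}F_c$, and put $G_w=\emptyset$ if $B_w$ is empty. These sets are closed, and by (I) their union is robust and equal to $P$. For each box $W\subseteq M^d$, the set $P[W]$ is therefore the robust union of the sets $G_w[W]$. These are constructible by the previous paragraph, so $P[W]$ is almost open.

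Take $a\in V$ generic over $C$. By Lemma \ref{KU}, $P_a$ is dense in $V'$. It is the robust union of the closed sets $(G_w)_a$, so by (Baire$_d$) one of them has interior. By Lemma \ref{gen}(1), choose $c\in B_w$ and a box $W\subseteq(G_w)_a$ over whose parameters, together with $Cc$, the point $a$ is generic. The closed set $\{a':W\subseteq(F_c)_{a'}\}$ contains $a$, so it is a neighbourhood of $a$. Hence $F_c$ has interior, which is a contradiction. Therefore (Baire$_{d+1}$) holds.

Finally suppose the structure is d-minimal. Then every definable subset of $M$ is almost open. If a definable $X\subseteq M\times M^d$ is not almost open, then $X$ and its complement are both dense in some box. By Lemma \ref{KU}, some fibre $X_a$ is not almost open. So, by induction on $d$, all definable sets are almost open. By Lemma \ref{cons} they are all constructible.
\end{proof}

We return to the pair consisting of $M$ and $M^*$.

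\begin{lem}\label{transfer}
Suppose $M$ expands an ordered group or a valued field and satisfies \textup{(Disc)}, \textup{(Baire)} and \textup{(Comp)}. If there is no new open subset of $M^2$, then $M^*$ satisfies these three assumptions.
\end{lem}

\begin{proof}
There are no new open or closed subsets of $M$ or of $M^2$. Taking closures gives (Disc). In the ordered case, a set $X\subseteq M$ has the same upper bounds as the open set $\bigcup_{x\in X}(-\infty,x)$, and (Comp) follows. In the valued case, let $\mathcal T$ be a tree in $M^*$. The set of $(y,r)$ such that $B(y,r)$ contains a member of $\mathcal T$ is open, hence definable in $M$. These balls $B(y,r)$ form a tree in $M$ with the same limits as $\mathcal T$. Again (Comp) follows.

For (Baire) we use the following observation. Let $O$ be $M$ or $M\setminus\{0\}$, and let $(H_c)_{c\in O}$ be a family of subsets of $M$ definable in $M^*$. Suppose every $c\in O$ has a neighbourhood over which the union of the family is nowhere dense. The closure of $\{(c,x):x\in H_c\}$ is definable in $M$, and its fibres over $O$ are nowhere dense. By (Baire) for $M$, the set $\ocup_cH_c$ is nowhere dense.

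Let $(F_c)_{c\in M}$ be a family of nowhere dense subsets of $M$ definable in $M^*$. For $r\neq0$ put $H^r_c=\bigcap_{c'\in B(c,r)}F_{c'}$. Then $H^r_{c'}\subseteq F_c$ for all $c'\in B(c,r)$. By the observation, $P_r=\ocup_cH^r_c$ is nowhere dense. Since $P_r\subseteq P_s$ whenever $0<|s|\leq|r|$, the observation also applies to $(P_r)_{r\neq0}$. So $\ocup_rP_r$ is nowhere dense. Every point of $\ocup_cF_c$ lies in $P_r$ for all sufficiently small $r\neq0$, and hence lies in $\ocup_rP_r$.
\end{proof}

\begin{thm}\label{main}
Suppose $M$ is a d-minimal expansion of an ordered group or a valued field, and satisfies \textup{(Baire)}, \textup{(Comp)} and \textup{(Choice)}. The following are equivalent:

(1) every finite subset of $M$ is contained in a small $C$ for which $A'_3(C)$ is dense in $M^3$,

(2) every open subset of $M^2$ definable in $M^*$ is definable in $M$,

(3) for every $n$, every open subset of $M^n$ definable in $M^*$ is definable in $M$,

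(4) for every small $C\prec M^*$ and every $n$, the set $A'_n(C)$ equals $A_n(C)$ and is dense in $M^n$.
\end{thm}

\begin{proof}
Suppose (1). We follow the argument of \cite[Theorem 2.2]{BH}, counting variables. Let $U\subseteq M^2$ be open and definable in $M^*$ over a set $C$ as in (1). For $w=(c_1,c_2,r)$ put $Q_w=B(c_1,r)\times B(c_2,r)$. Let $a\in U$ and let $a'$ realise $\tp_M(a/C)$. By density there is $w\in A'_3(C)$ with $a\in Q_w\subseteq U$. Choose $w'$ with $\tp_M(a'w'/C)=\tp_M(aw/C)$. The set $\{w'':a'\in Q_{w''}\}$ is an open neighbourhood of $w'$, so it contains a realisation $w''$ of $\tp_{M^*}(w/C)$. Then $a'\in Q_{w''}\subseteq U$. So membership in $U$ depends only on the type over $C$ in $M$. By compactness $U$ is definable in $M$. This proves (2).

Suppose (2). Let $\mathcal C$ be the class of constructible sets of $M^*$. By Lemma \ref{transfer} and Theorem \ref{core}, any set first-order definable with parameters from members of $\mathcal C$ belongs to $\mathcal C$. By Theorem \ref{core} applied to $M$, every set definable in $M$ belongs to $\mathcal C$. By (2), every subset of $M$ or $M^2$ in $\mathcal C$ is definable in $M$. We prove by induction on $n$ that every $X\subseteq M\times M^n$ in $\mathcal C$ is definable in $M$.

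By induction each fibre $X_a$ is definable in $M$. By saturation there is one formula $\varphi(t,y)$ in the language of $M$, with $t=(t_1,\dots,t_k)$, such that every $X_a$ is defined by an instance of $\varphi$. Thus
\[T=\{(a,t):\varphi(t,y)\text{ defines }X_a\}\]
belongs to $\mathcal C$ and has non-empty fibres. It suffices to find $Z\subseteq T$ which is definable in $M$ and has non-empty fibres, for then $X=\{(a,y):\exists t\in Z_a\ \varphi(t,y)\}$.

Put $T^0=T$. Suppose $T^{i-1}\in\mathcal C$ has non-empty fibres. Its projection to the coordinates $(a,t_i)$ is a subset of $M^2$ in $\mathcal C$, so it is definable in $M$. Let $Y^i$ be a subset of this projection given by (Choice), and put $T^i=\{(a,t)\in T^{i-1}:(a,t_i)\in Y^i\}$. Then $T^i\in\mathcal C$, and $T^i$ has non-empty fibres. The fibres of $T^k$ are finite, and by saturation they have bounded size.

In the ordered case, let $Z$ be the graph of the map sending $a$ to the lexicographically least element of $T^k_a$. Each coordinate of this map has its graph in $\mathcal C$ and in $M^2$. So $Z$ is definable in $M$. In the valued case, let $Z=T^k$ and consider the polynomial
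\[\prod_{t\in Z_a}(\xi_0-t_1\xi_1-\dots-t_k\xi_k).\]
Each of its boundedly many coefficients is a function of $a$ whose graph belongs to $\mathcal C$, and so is definable in $M$. A tuple $t$ belongs to $Z_a$ exactly when the polynomial vanishes identically under the substitution $\xi_0=t_1\xi_1+\dots+t_k\xi_k$. So again $Z$ is definable in $M$. This proves (3).

Suppose (3) and let $C\prec M^*$ be small. If an open set is definable over $C$ in $M^*$, then parameters defining it in $M$ can be found in $C$. So (4) follows from \cite[Theorem 2.2]{BH}. Finally (4) implies (1) by the L\"owenheim--Skolem theorem.
\end{proof}

\section{Examples which satisfy the assumptions}

We start with the ordered case, where we show that (Baire) is automatic in the presence of a group. In the next two lemmas the structure is either $M$ or $M^*$. The first uses the method of best approximations, as in Fornasiero and Hieronymi \cite{FH}, who work in fields. Over the reals, Hieronymi and Walsberg \cite{HW} obtain Cantor sets from dense sets ordered in type $\omega$ in a similar spirit.

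\begin{lem}\label{chain}
In the ordered case, suppose \textup{(Disc)} and \textup{(Comp)} hold. Let $(P_i)$ be a definable family of nowhere dense subsets of $M$, linearly ordered by inclusion. Then $\bigcup_iP_i$ is nowhere dense.
\end{lem}

\begin{proof}
Suppose not. We may assume each $P_i$ is closed. For some $k$ all the sets $P_i^{(k)}$ are empty, so there is a largest $j$ for which $\bigcup_iP_i^{(j)}$ is somewhere dense. Choose $\alpha<\beta$ such that this union is dense in $(\alpha,\beta)$ and $[\alpha,\beta]$ misses every $P_i^{(j+1)}$. Replace $P_i$ by $P_i^{(j)}\cap(\alpha,\beta)$. Now each $P_i$ is closed, bounded and discrete, and $P=\bigcup_iP_i$ is dense in $(\alpha,\beta)$. By (Comp), non-empty definable subsets of $P_i$ have least and greatest elements, so definable induction along $(P_i,<)$ is available. Such an induction shows that a non-empty definable subset of $P_i$ has a least element with respect to any definable linear order.

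For $p,q\in P$ write $p\prec q$ if some $P_i$ contains $p$ but not $q$, or if $p$ and $q$ lie in the same sets $P_i$ and $p<q$. This is a definable linear order in which each $P_i$ is an initial segment. So every non-empty definable subset of $P$ has a $\prec$-least element. Extend the order by declaring $\beta\prec\alpha\prec p$ for all $p\in P$.

For $p\in P$, let $p^-$ and $p^+$ be the nearest points to the left and to the right of $p$ among those which are $\prec p$. Put $J(p)=(p^-,p^+)$, so that $p$ is the $\prec$-least point of $P\cap J(p)$. If $q\preceq p$ and $J(q)$ meets $J(p)$, then $J(p)\subseteq J(q)$, because the endpoints of $J(q)$ are not in $J(p)$. Call $p$ \emph{left} if $p^-\prec p^+$, and \emph{right} otherwise. Call $p$ \emph{bad} if $p$ and $p^+$ are both left. Let $K$ be the set of right points which lie in no $J(q)$ with $q$ bad. It is definable and contains the $\prec$-least point of $P$. We show that $K$ is nowhere dense and has no isolated points, which contradicts (Disc).

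Let $L(p)$ be the $\prec$-least point of $P\cap(p^-,p)$. Then $J(L(p))=(p^-,p)$, so $L(p)$ is left and $L(L(p))$ is bad. Every subinterval of $(\alpha,\beta)$ contains some $J(p)$: take two points of $P$ in it, and a point $p$ between them which is $\prec$-greater than both. It then contains $J(L(L(p)))$, which misses $K$. So $K$ is nowhere dense.

Let $p\in K$ and $L(p)<u<p$. Let $s$ be the $\prec$-least point of $P\cap(u,p)$. Then $s^+=p$ and $L(p)\leq s^-<p$. Hence $p\prec s^-$, and $s$ is right. Suppose $s\in J(q)$. If $q\preceq p$, then $p\in J(q)$, so $q$ is not bad. Otherwise $p\prec q\preceq s$. Since no point of $(s,p)$ is $\prec s$, this forces $q^+=p$, and again $q$ is not bad. So $s\in K\cap(u,p)$, and $p$ is not isolated in $K$.
\end{proof}

\begin{lem}\label{group}
For expansions of ordered groups, \textup{(Disc)} and \textup{(Comp)} together imply \textup{(Baire)}.
\end{lem}

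\begin{proof}
Let $(F_c)_{c\in M}$ be a definable family of nowhere dense subsets of $M$. For $r>0$ put $H^r_c=\bigcap_{c'\in B(c,r)}F_{c'}$. Fix $r,t>0$, and consider those $s\in[-t,t]$ for which $\bigcup_{-t\leq c\leq s}H^r_c$ is nowhere dense. They include $-t$, so they have a supremum $s_0$. Since $H^r_c\subseteq F_{s_0}$ for all $c\in B(s_0,r)$, the supremum equals $t$ and is attained. So $\bigcup_{|c|\leq t}H^r_c$ is nowhere dense. Apply Lemma \ref{chain} to the union over $r$, and then to the union over $t$. The resulting nowhere dense set contains $\ocup_cF_c$.
\end{proof}

\begin{cor}\label{ordered}
Suppose $M$ is a definably complete d-minimal expansion of an ordered group. Then conditions (1)--(4) of Theorem \ref{main} are equivalent.
\end{cor}

\begin{proof}
By Lemma \ref{group}, only (Choice) remains to be checked. The argument is standard. The group is divisible by \cite{Mi01}. Fix $e>0$. Given a non-empty fibre $Y_a$, let $S$ be its interior if that is non-empty, and its set of isolated points otherwise. Then $S$ is non-empty and locally closed, so $D=\cl S\setminus S$ is closed. Let $\rho>0$ be the supremum of those $r\in(0,e]$ such that $B(y,r)$ misses $D$ for some $y\in S$. The set of $y\in S$ for which $B(y,\rho/2)$ misses $D$ is closed and non-empty. Select its points of least absolute value. There are one or two of them, and the selection is uniform in $a$.
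\end{proof}

This covers all o-minimal groups. It also covers the theory of $(\mathbb R,<,+,\cdot,2^{\mathbb Z})$, which is d-minimal (see \cite{Mi05}) and is one of the base structures considered in \cite{BH}.

\begin{cor}\label{valued}
Suppose $M$ is an algebraically closed non-trivially valued field, or a real closed field with a non-trivial convex valuation, or is elementarily equivalent to one of the valued fields $\mathbb Q_p$, $\mathbb C((t))$, $\mathbb R((t))$, or to $\mathbb Q_p$ with restricted analytic functions. Then conditions (1)--(4) of Theorem \ref{main} are equivalent.
\end{cor}

\begin{proof}
In each case every infinite definable subset of $M$ has interior, so $M$ is d-minimal. This follows from quantifier elimination for algebraically closed valued fields, from \cite{vdD89} for henselian fields of characteristic zero, and from \cite{DHM} in the analytic case.

Each of these theories has a model whose valuation has rank one and is complete and separable. In the first two cases take the completion of a countable rank one model. For the Laurent series fields, replace the residue field by its subfield of algebraic numbers, using the Ax--Kochen--Ershov theorem. Since (Baire) and (Comp) are first-order schemes, we may check them in such a model. There $\ocup_cF_c$ is covered by the sets $F_c$ with $c$ in a countable dense set. By Baire's theorem it has empty interior, so it is finite. A tree contains a nested sequence of balls with radii tending to $0$, so it has a limit.

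Both $p$-adic theories have definable Skolem functions \cite{vdD84,DD}, which gives (Choice). In the other cases let $C\prec M$ be small and let $a\in M$. The relative algebraic closure $N$ of $C(a)$ in $M$ is an elementary substructure. In the first two cases this is model completeness. For the Laurent series fields, $N$ is henselian and its residue field is algebraically closed or real closed respectively. Its value group is pure in that of $M$, because every unit of $M$ is an $n$th power up to sign, and so it is an elementary subgroup. Thus the Ax--Kochen--Ershov theorem applies. It follows that, if $Y$ is definable over $C$, every non-empty $Y_a$ contains a point algebraic over $Ca$. Compactness gives (Choice).
\end{proof}

One variable does not determine the open core, but in several cases it determines the subsets of $M$ which the open core defines. For o-minimal groups the next result is due to Dolich, Miller and Steinhorn \cite{DMS}. Compare \cite{Fu} for locally o-minimal groups, and Cubides Kovacsics and Delon \cite{CD} for completeness in $P$-minimal fields.

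\begin{cor}\label{one}
Suppose $M$ is (a) a definably complete d-minimal expansion of an ordered group, or (b) an o-minimal expansion of a dense linear order without endpoints, or (c) elementarily equivalent to the valued field $\mathbb Q_p$. Suppose there is no new open subset of $M$. Then every set definable in the open core of $M^*$ is constructible, and so this open core defines no new subset of $M$.
\end{cor}

\begin{proof}
We check the hypotheses of Theorem \ref{core} for $M^*$. As in Lemma \ref{transfer}, (Disc) holds in all cases and (Comp) holds in cases (a) and (b). Lemma \ref{group} now settles (a). In cases (b) and (c), nowhere dense definable subsets of $M$ are finite, and of bounded size in each definable family. Let $(F_c)_{c\in M}$ be such a family.

In case (b), let $D(c)$ be the set of $x$ such that $x\in F_{c'}$ for all $c'$ near $c$. Then $D(c)\subseteq F_c$, and $D(c)\subseteq D(c')$ for $c'$ near $c$. So the sets $\{c:|D(c)|\geq j\}$ are open, and hence definable in $M$. Apart from finitely many points, $M$ is thus a finite union of intervals on each of which $|D(c)|$ is constant. On each interval $D$ is locally constant, and so constant by (Comp). Every point of $\ocup_cF_c$ belongs to one of these finitely many values of $D$. This gives (Baire).

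In case (c), write the value group $\Gamma$ additively, so that small balls have large valuative radius. A subset of $\Gamma$ definable in $M^*$ has open preimage in $M$, so it is Presburger definable. In particular definable induction in $\Gamma$ is available. For a ball $W$ and $\gamma\in\Gamma$, let $P(W,\gamma)$ be the set of $x$ which lie in $F_c$ for all $c$ in some ball of valuative radius $\gamma$ contained in $W$. This set is finite when $W$ itself has valuative radius $\gamma$. Every ball is a union of $p$ balls of the next size. By induction on the size of $W$, every $P(W,\gamma)$ is nowhere dense, that is, finite. These sets have bounded size and form a directed family with union $\ocup_cF_c$. This gives (Baire).

Suppose finally that a tree $\mathcal T$ has no limit. We may assume that every ball containing a member of $\mathcal T$ is a member. Fix $W_0\in\mathcal T$. For $y\in W_0$, let $\rho(y)$ be the greatest valuative radius of a member containing $y$. Then $\rho$ is locally constant. For each member $W\subseteq W_0$, the set $\rho(W)$ is unbounded above, so it contains a final segment of a coset of $n\Gamma$ for some $n\geq1$. By saturation one $n$ works for all $W$. Let $Y$ be the set of $y\in W_0$ with $\rho(y)$ congruent to one of $0,\dots,n-1$ modulo $2n$. It is clopen, hence definable in $M$, and every member inside $W_0$ meets both $Y$ and its complement. But in $\mathbb Q_p$ a clopen subset of a ball is a union of balls of a single radius, and this transfers to definable sets in $M$. This contradiction gives (Comp).
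\end{proof}

The proof of (a) uses nothing about $M^*$ except (Disc) and (Comp). So a saturated definably complete expansion of an ordered group has d-minimal open core if and only if it satisfies (Disc). The conclusion of (b) is a statement about the theory of $M^*$. By an example of Block Gorman and Elbaz Saban \cite{BE}, an o-minimal open core in one unsaturated model does not pass to elementary extensions.

\section{Limits on the number of variables}

The plane cannot be replaced by the line in Theorem \ref{main}. Let $M^*$ be a saturated elementary extension of $\mathbb R_{\mathrm{an}}$ and let $M$ be its reduct to the ordered field. By o-minimality there are no new subsets of $M$. The complement of the graph of $\exp|_{[0,1]}$ is a new open subset of $M^2$.

It is also necessary to allow all parameters from a saturated model. Randriambololona \cite{Ra} proved that, for each $n$, the expansion of the real field by the restricted analytic functions of $n$ variables is a proper reduct of $\mathbb R_{\mathrm{an}}$ with the same definable subsets of $\mathbb R^{n+1}$. Sets definable in $\mathbb R_{\mathrm{an}}$ are constructible, so some open set is not definable in the reduct. Hence no bound on the number of variables holds without saturation. Passing to a saturated extension and taking $C=\mathbb R$, we see that none holds over a single fixed $C$ either.

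Finally we leave the ordered and valued cases, and show that some restriction on $M$ is unavoidable.

\begin{thm}\label{nobound}
For each $n\geq2$ there are a one-sorted topological structure $M$ and a saturated expansion $M^*$ with the following properties:

(1) assumption (I) holds, the topology is Hausdorff and has no isolated points, and every infinite definable subset of $M$ has interior,

(2) there is no new subset of $M^n$,

(3) there is a new open subset of $M^{n+1}$.
\end{thm}

\begin{proof}
Let $H$ be the countable random $(n+1)$-uniform hypergraph, which is isomorphic to its complement. We define relations on $\omega\times H\times\mathbb Q$. Let $E$ be equality of first coordinates. Let $x<y$ mean that $x$ and $y$ agree in the first two coordinates and $x$ has the smaller third coordinate. Call an $(n+1)$-tuple \emph{spread} if its entries are $E$-equivalent and have distinct second coordinates. Let $R$ hold of those spread tuples whose second coordinates form an edge. Let $S(\bar x,\bar y)$ mean that $\bar x$ and $\bar y$ are spread tuples from the same $E$-class and that $R(\bar x)\leftrightarrow R(\bar y)$.

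Let $N$ be the structure with relations $E$, $<$ and $S$, and let $N^*=(N,R)$. Every finite partial isomorphism with respect to $E$, $<$ and $R$ extends to an automorphism. So $N^*$ eliminates quantifiers in these three relations. Take a saturated $M^*\succ N^*$, let $M$ be its reduct to the language of $N$, and let the basic open sets be those defined by $w_1<x<w_2$. Property (1) follows from the definitions and quantifier elimination.

For (2), consider an instance of $R$ in at most $n$ variables. If none of its arguments is a parameter, then it repeats a variable and is false. Otherwise let $c$ be such a parameter, and choose $\bar d$ in the $E$-class of $c$ with $R(\bar d)$. On tuples having $c$ as an entry, $R(\bar x)$ is equivalent to $S(\bar x,\bar d)$. By quantifier elimination, (2) follows.

The set $R$ is open. If it were definable in $M$, then it would be definable in $N$ over finitely many parameters. Choose an $E$-class containing none of them. Apply an isomorphism from $H$ to its complement to the second coordinates in this class, and fix all other points. This is an automorphism of $N$ which fixes the parameters and does not preserve $R$. So (3) holds.
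\end{proof}

We do not know whether (Choice) can be dropped from Theorem \ref{main} in the valued case. It is used only in the final induction. Without it the proof still shows that, if there is no new open subset of $M^2$, then the open core of $M^*$ defines only constructible sets and defines no new subset of $M^2$.

\end{document}
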